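\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{observation}{Observation}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}

\title{Torus Level Planarity by Three Local Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We give a short, self-contained proof that {\sc Torus Level Planarity} can be
tested in polynomial time, a theorem of Angelini, Da Lozzo, Di Battista, Frati,
Patrignani, and Rutter. The level graph is written as a cyclic sequence of
elementary moves on a circular ordering, and three local rules remove all the
moves. The proof uses neither PQ-trees nor any planarity algorithm.

The resulting test takes quadratic time on every instance, whereas the original
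bound is quadratic for proper instances and quartic for the others. The same
holds for {\sc Cyclic Level Planarity}.
\end{abstract}

\section{Introduction and Overview}\label{se:intro}

Drawing a hierarchy with its vertices on prescribed levels is one of the oldest
tasks in graph drawing~\cite{stt}. A \emph{level graph} $G=(V,E,\gamma)$
consists of a directed graph and a map $\gamma\colon V\to\{1,\dots,k\}$, where
$k\le|V|$. We write $V_i=\gamma^{-1}(i)$ and $|G|=|V|+|E|$, and we call $G$
\emph{proper} if $\gamma(v)\equiv\gamma(u)+1 \pmod k$ for every edge $(u,v)$.
One asks for a crossing-free drawing that has $V_i$ on the $i$-th level and
whose edges are monotone.

If the levels are parallel lines in the plane, this is {\sc Level Planarity},
and if they are parallel circles on a standing cylinder, it is {\sc Radial Level
Planarity}. Both problems have linear-time algorithms based on
PQ-trees~\cite{bbf,jlm}. On a rolling cylinder and on a torus the first level
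follows the last one, and the problems are called {\sc Cyclic Level Planarity}
and {\sc Torus Level Planarity}. The former was first solved for strongly
connected graphs~\cite{bb,bbk}. Angelini {\em et al.}~\cite{beyond} then proved
that both can be tested in quadratic time for proper instances and in quartic
time in general, and they asked for a better bound.

Their proof is a reduction to $2$-fixed instances of {\sc Simultaneous
PQ-Ordering}, so most of its weight rests on the algorithm of Bl\"asius and
Rutter~\cite{br} for that problem. Later methods for synchronizing circular
orderings~\cite{bfr,ft} address more general problems and depend on the
structure of the embeddings of planar graphs. Short arguments are scarce even in
the plane. Fink {\em et al.}~\cite{fprs} found a counterexample to three simple
algorithms for {\sc Level Planarity}. The 2-SAT test underlying one of
them~\cite{randerath} remains valid, but its proof goes through a Hanani--Tutte
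theorem~\cite{brs,fpss}.

In this paper we prove the theorem of Angelini {\em et al.} from first
principles, with a quadratic bound for proper and non-proper instances alike
(Theorems~\ref{th:torus} and~\ref{th:cyclic}). Sweep a circle once around the
torus. The circular ordering of the objects it meets changes by four kinds of
moves (Lemma~\ref{le:reduction}): births and splits make it longer, while deaths
and merges make it shorter. Whenever a move of the first type is directly
followed by one of the second, one of three rules replaces the pair by moves
that pass through shorter orderings (Lemma~\ref{le:rules}). After quadratic time
no move is left (Lemma~\ref{le:time}). What remains is a permutation and a set
of equations between signs, and both are checked directly
(Lemma~\ref{le:empty}).

Several ingredients have precedents. The description of embeddings by circular
orderings and the passage from the rolling cylinder to the torus come
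from~\cite{beyond}. Equations between orientations and the final test on a
permutation occur in~\cite{br}. Simplifying an instance under a potential
function is also the plan of~\cite{bfr}. The derivative of Minc~\cite{minc}, as
developed by M.~Skopenkov~\cite{skopenkov} and by Fulek and Kyn\v{c}l~\cite{fk},
is close in spirit: it simplifies a map of graphs until the only obstructions
left are winding cycles, and~\cite{fk} also considers the torus. Closed diagrams
of splits and merges are used, with different rules, by Belk and
Matucci~\cite{bm}, and our second rule is a signed form of the Frobenius
relation~\cite{kock}. No result of these works is assumed below.

\section{Preliminaries}\label{se:preliminaries}

\noindent{\bf Embeddings on levels.}
The torus is $\mathbb S^1\times(\mathbb R/k\mathbb Z)$, and its $i$-th
\emph{level} is the circle $l_i=\mathbb S^1\times\{i\}$. All levels are oriented
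like $\mathbb S^1$, and their indices are taken modulo $k$. A \emph{torus level
embedding} of $G$ is a crossing-free drawing in which each vertex $v$ lies on
$l_{\gamma(v)}$ and each edge $(u,v)$ is \emph{monotone}: its second coordinate
increases from $u$ until the edge next meets $l_{\gamma(v)}$, where it ends
at~$v$.\footnote{The definition in~\cite{beyond} only prescribes how an edge
meets the levels. The proof of Observation~\ref{ob:orderings} shows that this
makes no difference. An edge with $\gamma(u)=\gamma(v)$ goes once around the
torus; if such edges are to be forbidden, reject the instances containing them.}
If such a drawing exists, $G$ is \emph{torus level planar}. Replacing the factor
$\mathbb S^1$ by an interval gives the rolling cylinder and the notion of a
\emph{cyclic level embedding}.

\smallskip
\noindent{\bf Orderings and moves.}
We call the elements of a finite set \emph{letters}. A linear ordering of the
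set is a word $\omega$ containing each letter once, and the \emph{circular
ordering} $[\omega]$ is this word up to cyclic shifts (but not up to reversal).
The set may be empty. A \emph{move} changes the set and acts on its circular
orderings in one of four ways.
\begin{itemize}
\item A \emph{birth} $\emptyset\to c$ inserts a new letter $c$ at any position.
\item A \emph{death} $c\to\emptyset$ erases the letter $c$.
\item A \emph{split} $s\to S$, where $S$ is a set of at least two new letters,
turns $[s\rho]$ into $[\sigma\rho]$ for any linear ordering $\sigma$ of $S$.
\item A \emph{merge} $M\to m$, where $|M|\ge2$ and $m$ is a new letter, turns
$[\tau\rho]$ into $[m\rho]$ for any linear ordering $\tau$ of $M$. It cannot be
applied if $M$ is not consecutive.
\end{itemize}
The words $\sigma$ and $\tau$ are the \emph{blocks} of the split and of the
merge. Births and splits are \emph{growing}, while deaths and merges are
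\emph{shrinking}. The \emph{weight} of a move is the positive amount by which it
changes the number of letters.

A \emph{literal} is a variable with values in $\{+1,-1\}$, or the negative of
such a variable. A split or merge whose block has two letters may be
\emph{signed} by a literal $x$. It is then written $s\to(ab)^x$ or
$(ab)^x\to m$, and its block must be $ab$ if $x=+1$ and $ba$ if $x=-1$. Since
$(ab)^x$ and $(ba)^{-x}$ mean the same, we may write either letter first.

\smallskip
\noindent{\bf Scripts.}
A \emph{script} consists of
\begin{itemize}
\item a set $X_0$ and moves $\mu_1,\dots,\mu_r$, where $\mu_j$ changes $X_{j-1}$
into $X_j$ and its new letters differ from all earlier letters;
\item a bijection $\pi\colon X_r\to X_0$; and
\item a set $\Sigma$ of equations $x=y$ between literals.
\end{itemize}
A \emph{solution} is an assignment to the variables that satisfies $\Sigma$,
together with circular orderings $\cO_j$ on the sets $X_j$, such that each
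$\mu_j$ can turn $\cO_{j-1}$ into $\cO_j$ and $\pi(\cO_r)=\cO_0$. Two scripts
are \emph{equivalent} if both have a solution or neither has.

Some constructions below produce a split or merge with a one-letter block. This
is just a renaming $a\to b$, and we \emph{suppress} it: we delete it and write
$a$ for $b$ in the later moves and in the domain of $\pi$.

Scripts without moves are easy to solve. The condition on $\pi$ in the next
lemma is the one in~\cite{br}.

\begin{lemma}\label{le:empty}
A script with $r=0$ has a solution if and only if $\Sigma$ is satisfiable and
all the cycles of the permutation $\pi$ have equal length. This can be tested in
linear time.
\end{lemma}

\begin{proof}
If $\pi(\cO_0)=\cO_0$, then $\pi$ rotates $\cO_0$ by a fixed number of
positions, so its cycles have equal length. Conversely, if they all have length
$d$ and the word $\omega$ contains one letter from each, then $\pi$ preserves
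$[\omega\,\pi(\omega)\cdots\pi^{d-1}(\omega)]$.

To test $\Sigma$, form the graph on the literals that has edges $\{x,y\}$ and
$\{-x,-y\}$ for each equation $x=y$. If a component contains a literal and its
negative, $\Sigma$ is unsatisfiable. Otherwise negation pairs up the components,
and we satisfy $\Sigma$ by giving opposite values to the two components of each
pair.\qed
\end{proof}

\section{Torus Level Planarity}\label{se:torus}

We first translate a level graph $G$ into a script, and then remove the moves of
this script. Let $E_i$ be the set of edges that have to traverse the annulus
from $l_i$ to $l_{i+1}$. Let $W_i$ consist of $V_i$ and of the edges that have
to cross $l_i$. The translation rests on the following fact, a variant
of~\cite[Observation~1 and Lemma~3]{beyond}.

\begin{observation}\label{ob:orderings}
Graph $G$ is torus level planar if and only if there are circular orderings
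$\cW_i$ on $W_i$ and $\cE_i$ on $E_i$, for $i=1,\dots,k$, with the following
property, where $\cE_0=\cE_k$. Ordering $\cE_i$ (respectively, $\cE_{i-1}$)
arises from $\cW_i$ by replacing each vertex with a possibly empty linear
ordering of its outgoing (respectively, incoming) edges.
\end{observation}

\begin{proof}
Given an embedding, read $\cW_i$ along $l_i$. In the annulus from $l_i$ to
$l_{i+1}$, the edges of $E_i$ are arcs that join the two boundary circles and
are disjoint except at common end-vertices. Pull apart the ends at each vertex,
within a short interval of the boundary. Disjoint arcs across an annulus meet
both boundary circles in the same circular ordering, which we take as $\cE_i$.

Conversely, place $W_i$ along $l_i$ according to $\cW_i$. In the annulus from
$l_i$ to $l_{i+1}$, replace each vertex by nearby boundary points, one for each
of its edges on that side, in the given linear ordering. Both boundary circles
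now carry $\cE_i$, so corresponding points can be joined by disjoint monotone
arcs. Finally, bend the ends of the arcs back to their vertices.\qed
\end{proof}

The script $I(G)$ is defined as follows. Each vertex is a letter. Each edge
$e=(u,v)$ has a letter $e^+$ for its start and a letter $e^-$ for its end. If
$\gamma(u)<\gamma(v)$, these are the same letter. Otherwise, that is, if
$e\in E_k$, they are distinct. Start from $X_0=\{e^-: e\in E_k\}$ and, for
$i=1,\dots,k$, append two groups of moves:
\begin{enumerate}
\item[(i)] for each $v\in V_i$, the merge $\{e^-: e\text{ enters }v\}\to v$, or
the birth of $v$ if no edge enters $v$; and then
\item[(ii)] for each $v\in V_i$, the split $v\to\{e^+: e\text{ leaves }v\}$, or
the death of $v$ if no edge leaves $v$.
\end{enumerate}
The last set is $\{e^+: e\in E_k\}$, and we let $\pi(e^+)=e^-$. No move is
signed, $\Sigma$ is empty, and renamings are suppressed. Long edges are not
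subdivided, so the total weight of the moves is at most $2|G|$, whether or not
$G$ is proper.

\begin{lemma}\label{le:reduction}
Graph $G$ is torus level planar if and only if $I(G)$ has a solution.
\end{lemma}

\begin{proof}
Consider the script before the suppressions, and read $e^+$ and $e^-$ as $e$.
For level $i$, group~(i) leads from $E_{i-1}$ to $W_i$ and group~(ii) from $W_i$
to $E_i$. Group~(ii) replaces each vertex with an arbitrary linear ordering of
its outgoing edges. Group~(i), read backwards, does the same with the incoming
edges. The condition on $\pi$ says that $\cE_0=\cE_k$. These are exactly the
conditions of Observation~\ref{ob:orderings}.\qed
\end{proof}

We now describe how to simplify an arbitrary script. A \emph{peak} is a growing
move $f$ directly followed by a shrinking move $g$. Its \emph{height} is the
size of the set between the two moves. Let $S$ be the set of letters created by
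$f$, and let $M$ be the set of letters removed by $g$. Exactly one of the
following rules applies.

\smallskip
\noindent{\bf Rule 1 (swap).} If $S\cap M=\emptyset$, exchange $f$ and $g$.

\smallskip
\noindent{\bf Rule 2 (slide).} If $f$ is a split $s\to S$, $g$ is a merge
$M\to m$, and $S\cap M=\{c\}$, let $A=S\setminus\{c\}$ and $B=M\setminus\{c\}$.
Replace $f$ and $g$ by
\[
B\to b,\qquad (sb)^z\to t,\qquad t\to(am)^z,\qquad a\to A,
\]
where the letters $a,b,t$ and the variable $z$ are new; see
Fig.~\ref{fig:slide}. If $|A|=1$, let $a$ instead be the letter of $A$ and omit
the last move. If $|B|=1$, let $b$ be the letter of $B$ and omit the first move.
If $f$ was signed, write it as $s\to(ac)^x$ and add $x=z$ to $\Sigma$. If $g$
was signed, write it as $(cb)^y\to m$ and add $y=z$ to $\Sigma$.

\smallskip
\noindent{\bf Rule 3 (delete).} In the remaining cases there is a letter
$c\in S\cap M$, and $f$ is a birth, or $g$ is a death, or $|S\cap M|\ge2$.
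Delete $c$ from both moves: a birth or death disappears, while a split or merge
loses the letter $c$ and its sign, if any. If both moves were signed, write them
as $s\to(cc')^x$ and $(cc')^y\to m$, and add $x=y$ to $\Sigma$ unless the height
of the peak was~$2$. Suppress any resulting renaming.

\smallskip
The exception in Rule~3 has a geometric meaning. Two curves from $s$ to $m$ may
pass on opposite sides of the cylinder if no third curve is in the way.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=8mm,y=6.5mm,font=\small]
\draw (1,0)--(1,1.3)--(2.5,2.7)--(2.5,4);
\draw (-0.3,4)--(1,1.3)--(0.7,4);
\draw (2.8,0)--(2.5,2.7)--(3.8,0);
\fill (1,1.3) circle (2pt);
\fill (2.5,2.7) circle (2pt);
\node[below] at (1,0) {$s$};
\node[below] at (3.3,0) {$B$};
\node[above] at (0.2,4) {$A$};
\node[above] at (2.5,4) {$m$};
\node[above] at (1.65,2) {$c$};
\node[left] at (1,1.2) {$f$};
\node[right] at (2.5,2.8) {$g$};
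\draw[->,thick] (4.8,2)--(6,2);
\draw (7.3,0)--(8.3,1.6)--(8.3,2.4)--(9.3,4);
\draw (8.6,0)--(9.1,0.8)--(9.6,0);
\draw (9.1,0.8)--(8.3,1.6);
\draw (8.3,2.4)--(7.5,3.2);
\draw (7,4)--(7.5,3.2)--(8,4);
\fill (9.1,0.8) circle (2pt);
\fill (7.5,3.2) circle (2pt);
\draw[fill=white] (8.3,1.6) circle (2.3pt);
\draw[fill=white] (8.3,2.4) circle (2.3pt);
\node[below] at (7.3,0) {$s$};
\node[below] at (9.1,0) {$B$};
\node[above] at (7.5,4) {$A$};
\node[above] at (9.3,4) {$m$};
\node at (8.95,1.4) {$b$};
\node at (8.55,2) {$t$};
\node at (7.65,2.6) {$a$};
\end{tikzpicture}
\caption{Rule~2, with the moves read from bottom to top. The two white moves are
signed by $z$. The picture shows $z=+1$, and its mirror image shows $z=-1$.}
\label{fig:slide}
\end{figure}

\begin{lemma}\label{le:rules}
Each of the three rules yields an equivalent script.
\end{lemma}

\begin{proof}
Fix values of the old variables, a circular ordering $\cO$ on the set before
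$f$, and a circular ordering $\cO'$ on the set after $g$. It suffices to show
that $f$ and $g$ can turn $\cO$ into $\cO'$ if and only if the new moves, before
any suppression, can do so with the new equations satisfied. In Rule~2 the value
of $z$ may be chosen freely. We denote by $\cP$ an ordering between $f$ and $g$.

\smallskip
\noindent\emph{Rule 1.} Suppose that $\cP$ is given. Undoing $f$ and applying
$g$ each erase a letter of $\cP$ or contract a block of $\cP$, and they involve
disjoint sets of letters. Doing both gives an ordering $\cQ$ such that $g$ turns
$\cO$ into $\cQ$ and $f$ can turn $\cQ$ into $\cO'$.

Conversely, suppose that such a $\cQ$ is given. Undoing $g$ and applying $f$
each insert a letter into $\cQ$ or expand a letter of $\cQ$ into a block, and
they do not expand the same letter. Doing both gives the required $\cP$. If two
letters are inserted at the same position, either order will do.

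\smallskip
\noindent\emph{Rule 2.} We show that the old moves and the new moves both
succeed exactly when, for some linear orderings $\alpha$ of $A$ and $\beta$ of
$B$ and some word $\rho$, one of the following holds:
\begin{align}
\cO&=[s\beta\rho], & \cO'&=[\alpha m\rho], & x&=+1, & y&=+1;\label{eq:plus}\\
\cO&=[\beta s\rho], & \cO'&=[m\alpha\rho], & x&=-1, & y&=-1.\label{eq:minus}
\end{align}
Here the condition on $x$ is present only if $f$ is signed, and the one on $y$
only if $g$ is signed.

Suppose that $\cP$ is given. The letter $c$ has a neighbor from $A$ in the block
of $f$, and a neighbor from $B$ in the block of $g$. Since $A\cap B=\emptyset$,
one of them is the predecessor of $c$ in $\cP$ and the other is its successor.
If the predecessor is in $A$, then $c$ ends the block of $f$ and begins that of
$g$. Hence $\cP=[\alpha c\beta\rho]$, which gives~\eqref{eq:plus}. Otherwise
$\cP=[\beta c\alpha\rho]$, which gives~\eqref{eq:minus}. Conversely, these two
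choices of $\cP$ realize~\eqref{eq:plus} and~\eqref{eq:minus}.

For the new moves, write the ordering that contains $t$ as $[t\rho]$. Undoing
the merges gives $\cO$, and applying the splits gives $\cO'$. Together with the
new equations, the possible outcomes are exactly~\eqref{eq:plus} if $z=+1$
and~\eqref{eq:minus} if $z=-1$.

\smallskip
\noindent\emph{Rule 3.} Given $\cP$, erase $c$ from it and from the blocks. The
new moves lead from $\cO$ to $\cO'$ through the resulting ordering. If both
moves were signed and $\cP$ has a third letter, then $cc'$ and $c'c$ cannot both
be blocks of $\cP$, so $x=y$.

Conversely, we have to insert $c$ into the ordering between the new moves. If
$f$ is a birth and $g$ is a death, any position will do. Otherwise, there is a
letter $c'\ne c$ that lies in $S$ if $f$ is a split, and lies in $M$ if $g$ is a
merge. Insert $c$ directly before or directly after $c'$. Either choice extends
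each block by $c$, so only the signs remain to be respected. If just one of $f$
and $g$ is signed, use the side it prescribes. If both are, then either $x=y$
and they prescribe the same side, or the height is $2$ and both sides give
$[cc']=[c'c]$.\qed
\end{proof}

Suppose next that a script has moves but no peak. Then it consists of shrinking
moves $\mu_1,\dots,\mu_j$ followed by growing moves, and $j\ge1$ because
$|X_0|=|X_r|$. We \emph{restart} it at the smaller set $X_j$, by carrying the
shrinking moves around to the end. Formally, let $\varphi$ rename each
$a\in X_0$ as $\pi^{-1}(a)$, and each letter created by $\mu_1,\dots,\mu_j$ as a
new letter. The restarted script has initial set $X_j$, moves
\[
\mu_{j+1},\dots,\mu_r,\varphi(\mu_1),\dots,\varphi(\mu_j),
\]
bijection $\varphi^{-1}\colon\varphi(X_j)\to X_j$, and the same signs and
equations. It is equivalent to the old one, since solutions $\cO_0,\dots,\cO_r$
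correspond to solutions
$\cO_j,\dots,\cO_r=\varphi(\cO_0),\dots,\varphi(\cO_j)$.

The algorithm is now the following. \emph{While the script has a move, apply a
rule if there is a peak, and restart otherwise.}

\begin{lemma}\label{le:time}
On $I(G)$, the algorithm stops after $O(|G|^2)$ time.
\end{lemma}

\begin{proof}
Let $n=|G|$. For the current script, let $w_j=|X_j|$ and
\[
L=\sum_{j=1}^r|w_j-w_{j-1}|,\qquad \Phi=\sum_{j=1}^r|w_j^2-w_{j-1}^2|.
\]
Initially $w_0\le n$ and $L\le2n$. Hence every $w_j$ is at most $3n$, and
$\Phi\le 6nL\le12n^2$. The steps affect $w_0$, $L$, and $\Phi$ as follows.
\begin{itemize}
\item A restart decreases $w_0$ and preserves $L$ and $\Phi$.
\item Rule~3 lowers the height of the peak by one. It preserves $w_0$, decreases
$L$ by $2$, and decreases $\Phi$.
\item Let Rule~1 or~2 be applied to a peak of height $h$, where $f$ and $g$ have
weights $p$ and $q$. The sizes used to rise from $h-p$ to $h$ and then fall to
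$h-q$. Now they fall from $h-p$ to $h-p-q$ and then rise to $h-q$; in Rule~2 the
successive changes are $-(q-1)$, $-1$, $+1$, and $p-1$. Thus $w_0$ and $L$ are
preserved, and $\Phi$ decreases by
\[
2\bigl(h^2+(h-p-q)^2-(h-p)^2-(h-q)^2\bigr)=4pq.
\]
\end{itemize}
So there are at most $n$ restarts and at most $n$ applications of Rule~3, and
the products $pq$ over all applications of Rules~1 and~2 sum to at most $3n^2$.

We store $\pi$, $\Sigma$, a doubly linked list of the moves, and a stack of the
peaks, but not the intermediate sets $X_j$. A move of weight $p$ mentions at
most $p+2$ letters, so the moves and $\pi$ always have size $O(L+w_0)=O(n)$.
Hence a restart or an application of Rule~3 takes $O(n)$ time, including
computing the height, renaming letters, and rebuilding the stack.

An application of Rule~1 or~2 takes $O(p+q)$ time, which is $O(pq)$. Indeed,
$S\cap M$ is found by marking letters, the other peaks are untouched because
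distinct peaks share no move, and new peaks can only arise at the two ends of
the rewritten part. The total time is therefore $O(n^2)$.\qed
\end{proof}

The main theorem follows by combining the lemmata. It
contains~\cite[Theorem~2]{beyond} and improves its bound for non-proper
instances.

\begin{theorem}\label{th:torus}
{\sc Torus Level Planarity} can be decided in $O(|G|^2)$ time for every level
graph $G$, proper or not.
\end{theorem}

\begin{proof}
Build $I(G)$. This takes $O(|G|^2)$ time even if each suppression scans the
whole script. By Lemma~\ref{le:reduction}, it suffices to decide whether $I(G)$
has a solution. By Lemmata~\ref{le:rules} and~\ref{le:time}, the algorithm
produces in $O(|G|^2)$ time an equivalent script without moves, which therefore
has size $O(|G|^2)$. Lemma~\ref{le:empty} decides this script in time linear in
its size.\qed
\end{proof}

The reduction of~\cite[Lemma~2]{beyond} carries the bound over to the rolling
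cylinder.

\begin{theorem}\label{th:cyclic}
{\sc Cyclic Level Planarity} can be decided in $O(|G|^2)$ time for every level
graph $G$, proper or not.
\end{theorem}

\begin{proof}
Obtain $G'$ from $G$ by adding a directed cycle through new vertices
$u_1,\dots,u_k$, where $\gamma(u_i)=i$. Cutting a torus level embedding of $G'$
along this cycle gives a cyclic level embedding of $G$. Conversely, push a
cyclic level embedding of $G$ off the boundary of the cylinder, glue the two
boundary circles, and draw the cycle along the seam. So it suffices to apply
Theorem~\ref{th:torus} to $G'$.\qed
\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

We have shown that three local rules decide {\sc Torus Level Planarity} and
{\sc Cyclic Level Planarity} in quadratic time. All the equivalences above are
constructive, so for a positive instance an embedding is obtained in polynomial
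time by undoing the steps.

Two questions remain. First, our algorithm lets growing and shrinking moves pass
each other one pair at a time. Can many such steps be performed together, so as
to obtain a subquadratic bound? Second, the method of~\cite{beyond} also handles
proper instances in which the ordering on each level is constrained by a
PQ-tree. We have not treated this extension, and it would be interesting to know
whether a few additional rules suffice for it.

\end{document}
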